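\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator*{\res}{res}

\title[A short proof of an electrostatic model]{A short proof of the electrostatic model for zeros of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple orthogonal polynomials; Semiclassical weights; Zeros; Electrostatic partner; Wronskians}
\subjclass[2020]{Primary: 42C05; Secondary: 30C15; 31A15}

\begin{document}

\begin{abstract}
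Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara proved that the zeros of a type II multiple orthogonal polynomial for two semiclassical weights, together with the zeros of its electrostatic partner, form a critical configuration of a vector logarithmic energy. We give a proof that rests on an integration by parts, a column operation in a determinant, and the fact that a derivative has no residues. It uses neither the boundary behavior of Cauchy integrals nor second order differential equations, and it applies to complex weights on contours. The differential equations, and an extension to any number of weights, follow as by-products.
\end{abstract}

\maketitle

\section{Introduction}

The zeros $\zeta_1,\dots,\zeta_N$ of the Hermite polynomial $H_N$ satisfy
\begin{equation}\label{hermite}
\sum_{j\neq k}\frac{1}{\zeta_k-\zeta_j}=\zeta_k,\qquad k=1,\dots,N,
\end{equation}
so that unit charges placed at them are at rest in the external field $x^2/2$. This observation of Stieltjes is usually deduced from the differential equation for $H_N$, see \cite[\S 6.7]{Szego}. Equations \eqref{hermite} can also be read in another way: they say that $e^{z^2}/H_N^2(z)$ has no residues. To prove them it is enough to exhibit a meromorphic primitive of this function.

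Stieltjes' model extends to orthogonal polynomials for \emph{semiclassical} weights, those with a rational logarithmic derivative, by means of the differential equations of Laguerre \cite{Laguerre} and Shohat \cite{Shohat}. More general weights were treated by Ismail \cite{Ismail}, and quasi-orthogonal polynomials by Ismail and Wang \cite{IW}. Bertola, Chavez-Heredia and Grava \cite{BCG} related critical configurations to polynomials with an excess of orthogonality.

A \emph{multiple} (or \emph{Hermite--Pad\'e}) orthogonal polynomial of type II for two weights $w_1,w_2$ is a polynomial $P\not\equiv0$ of degree at most $N=n_1+n_2$ such that
\begin{equation}\label{MOP}
\int_{\Delta_i}t^jP(t)w_i(t)\,dt=0,\qquad 0\le j<n_i,\quad i=1,2.
\end{equation}
For semiclassical weights, an electrostatic model for its zeros was found by Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara \cite{MOS}. From Wronskians of $P$ and its functions of the second kind they built two polynomials $S_1,S_2$, the \emph{electrostatic partners} of $P$, and a polynomial $R$ whose degree is bounded independently of $N$. Their main result \cite[Theorem 5.10]{MOS}\footnote{Statement numbers refer to the arXiv version of \cite{MOS}.} is that the zeros of $P$ and of $S_i$ are in a vector equilibrium, with interaction parameter $-1/2$, in a field determined by the weights and by $R$.

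The proof in \cite{MOS}, the only one we know in this generality, has four stages. The partners are shown to be polynomials by a Riemann--Hilbert argument, which involves jumps of Cauchy integrals and their behavior at the endpoints. Two second order differential equations with polynomial coefficients are derived for $P$. Then $R$ is written as a quotient formed from their coefficients, and its apparent poles are removed by comparing multiplicities of zeros. Finally, two more differential equations are derived for the partners.

Our aim is to give a direct proof. Each Wronskian in question has a first column made of derivatives of $P$, and the transcendental part of every other column is a multiple of the first one. Hence the suitably normalized Wronskians are determinants of polynomial matrices. Both groups of equilibrium conditions then follow, like \eqref{hermite}, from explicit primitives.

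The tools are classical, and our contribution is to show that they suffice. For one weight and full orthogonality, the polynomial formula for the partner is Laguerre's \cite{Laguerre}; we follow the account of Magnus \cite[\S\S 2--3]{Magnus}, who also works with formal moment series. Evaluating a Wronskian in two ways, once for its algebraic form and once for its order at infinity, is standard in Pad\'e approximation; see \cite{MRS} for the history and for type I Hermite--Pad\'e polynomials. The link between Wronskians and equilibria of several groups of charges is familiar from the work of Mukhin and Varchenko on the Bethe ansatz \cite[\S 3]{MV04}. In that language they had treated the Jacobi--Pi\~neiro polynomials, for any number of weights, in \cite{MV07}. The definitions of $S_i$ and $R$ and the statement of the theorem belong to \cite{MOS}, where the identities $(q/P)'=S/(vP^2)$ and \eqref{jacobi}, used below, also appear.

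The paper is organized as follows.
\begin{itemize}
\item Lemma~\ref{lem:res} reduces equilibrium to the vanishing of residues.
\item Lemma~\ref{lem:key} isolates the transcendental part of the derivatives of a function of the second kind. Proposition~\ref{prop:S} applies it to the partner.
\item Theorem~\ref{thm:main} is the theorem of \cite{MOS}, with its degree bounds. Its proof uses only the three statements above.
\item Section~\ref{sec:ode} contains the by-products, and Section~\ref{sec:ex} an example. Neither is needed for the proof.
\end{itemize}

\section{Point charges and residues}\label{sec:charges}

We write $\nu(Y)$ for the zero counting measure of a polynomial $Y\not\equiv 0$. Given $\mu_1=\sum_k\delta_{\zeta_k}$, $\mu_2=\sum_l\delta_{\xi_l}$ and a pair of external fields $\vec\varphi=(\varphi_1,\varphi_2)$, the vector energy with interaction parameter $a$ is
\begin{equation}\label{energy}
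\begin{split}
\EE_{\vec\varphi,a}:={}&\sum_{j\ne k}\log\frac1{|\zeta_j-\zeta_k|}+\sum_{j\ne l}\log\frac1{|\xi_j-\xi_l|}+2a\sum_{k,l}\log\frac1{|\zeta_k-\xi_l|}\\
&+2\sum_k\varphi_1(\zeta_k)+2\sum_l\varphi_2(\xi_l).
\end{split}
\end{equation}
Our fields have the form $\varphi=\frac12\log|g|$, where $g$ is analytic, possibly multivalued, and $g'/g$ is rational. The gradient of $\varphi$ is single-valued, and its singularities are the poles of $g'/g$. At all other points we call $\varphi$ \emph{regular}. Near such a point every branch of $g$ is holomorphic and has no zeros.

\begin{definition}[cf.\ {\cite[\S 2]{MOS}}]\label{def:crit}
Let the points $\zeta_k,\xi_l$ be pairwise distinct, and let $\varphi_i$ be regular on the support of $\mu_i$, $i=1,2$. Then $(\mu_1,\mu_2)$ is a \emph{critical vector measure} for $\EE_{\vec\varphi,a}$ if the gradient of \eqref{energy} with respect to all these points vanishes.
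\end{definition}

If $\zeta$ is a simple zero of $Y$ and $f$ is holomorphic at $\zeta$, Taylor's formula gives
\begin{equation}\label{res}
\res_{z=\zeta}\frac{f}{Y^2}=\frac{f'Y'-fY''}{(Y')^3}(\zeta).
\end{equation}

\begin{lem}\label{lem:res}
Let $Y_1,Y_2$ be non-zero polynomials with simple zeros, and let $\varphi_i=\frac12\log|g_i|$ be regular at the zeros of $Y_i$. Suppose that $g_1Y_2/Y_1^2$ has zero residue at each zero of $Y_1$, and that $g_2Y_1/Y_2^2$ has zero residue at each zero of $Y_2$. Then $Y_1$ and $Y_2$ have no common zeros, and $(\nu(Y_1),\nu(Y_2))$ is critical for $\EE_{\vec\varphi,-1/2}$.
\end{lem}

\begin{proof}
Denote the zeros of $Y_1$ by $\zeta_k$ and those of $Y_2$ by $\xi_l$, and put $f=g_1Y_2$. By \eqref{res}, $f'Y_1'=fY_1''$ at $\zeta_k$. If $f(\zeta_k)=0$, then also $f'(\zeta_k)=0$, and $Y_2$ has a multiple zero. Hence $f(\zeta_k)\neq0$, and
\[
0=\Big(\frac{f'}{f}-\frac{Y_1''}{Y_1'}\Big)(\zeta_k)
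=\frac{g_1'}{g_1}(\zeta_k)+\sum_l\frac1{\zeta_k-\xi_l}-\sum_{j\ne k}\frac2{\zeta_k-\zeta_j}
=2\,\frac{\partial\EE_{\vec\varphi,-1/2}}{\partial\zeta_k},
\]
where $\partial/\partial\zeta_k$ is the Wirtinger derivative. The same computation applies to $\xi_l$. As the energy is real, its gradient vanishes.
\end{proof}

\section{One semiclassical weight}\label{sec:one}

\subsection{The weight}
Let $A\not\equiv0$ and $B$ be polynomials, and let $w\not\equiv0$ be a solution, in general multivalued, of $Aw'=Bw$. Set
\[
v:=Aw,\qquad \sigma:=\max\{\deg A-2,\ \deg B-1\},
\]
so that $v'=(A'+B)w$. Let $\Delta$ be a finite union of oriented piecewise analytic arcs which begin and end at zeros of $A$ or at $\infty$, and avoid the zeros of $A$ otherwise. On each arc we fix a constant multiple of a branch of $w$. The resulting \emph{semiclassical weight} is again denoted by $w$, and we require that
\[
\int_\Delta|t^jw(t)|\,|dt|<\infty,\qquad j=0,1,\dots
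\]
Then
\begin{equation}\label{ends}
t^jv(t)\to0\quad\text{at both ends of every arc},\qquad j=0,1,\dots
\end{equation}
Indeed, $(t^jv)'$ is a polynomial times $w$, hence integrable, so the limits exist. A non-zero limit at $\infty$ would make $t^jAw$ non-integrable. A non-zero limit at a zero $b$ of $A$ would give $|w(t)|\ge \varepsilon/|t-b|$ near that end for some $\varepsilon>0$, and $w$ would be non-integrable.

For a polynomial $P\not\equiv 0$ and $z\notin\Delta$ define
\[
\widehat w(z):=\int_\Delta\frac{w(t)\,dt}{t-z},\qquad
c_0(z):=\int_\Delta\frac{P(t)w(t)\,dt}{t-z},\qquad q:=\frac{c_0}{w};
\]
$q$ is the \emph{function of the second kind} of $P$. Computations with $q$ are made in a disc that avoids $\Delta$ and the zeros of $A$, with any branch of $w$. The functions $c_k:=A^kw\,q^{(k)}$ do not depend on the branch, and satisfy
\begin{equation}\label{rec}
c_{k+1}=Ac_k'-(kA'+B)c_k.
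\end{equation}

To count degrees we also give $\widehat w$ and $c_k$ a \emph{formal reading}. In $\widehat w$ and $c_0$ we replace $1/(t-z)$ by $-\sum_{j\ge0}t^jz^{-j-1}$ and integrate term by term, and we then define $c_k$ by \eqref{rec}. The results are formal Laurent series in $1/z$. The \emph{degree} of such a series is the largest exponent of $z$ that occurs in it.

\begin{lem}\label{lem:key}
There are polynomials $D,Q_0,Q_1,\dots$ such that
\begin{equation}\label{key}
A\widehat w'-B\widehat w=D,\qquad c_k=A^kP^{(k)}\,\widehat w+Q_k,\quad k\ge0,
\end{equation}
both as functions on $\C\setminus\Delta$ and as formal series. If $n\geq 0$ and
\begin{equation}\label{quasi}
\int_\Delta t^jP(t)w(t)\,dt=0,\qquad 0\le j<n,
\end{equation}
then
\begin{equation}\label{deg}
\deg c_k\le k(\sigma+1)-n-1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ends}, in both readings,
\[
0=\int_\Delta\frac{d}{dt}\Big(\frac{v(t)}{t-z}\Big)dt=\int_\Delta\Big(\frac{A'(t)+B(t)}{t-z}-\frac{A(t)}{(t-z)^2}\Big)w(t)\,dt.
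\]
Adding this to $A\widehat w'-B\widehat w$ we obtain
\[
(A\widehat w'-B\widehat w)(z)=\int_\Delta\Big(\frac{A(z)-A(t)-A'(t)(z-t)}{(z-t)^2}+\frac{B(z)-B(t)}{z-t}\Big)w(t)\,dt=:D(z).
\]
Both fractions are polynomials in $z$ and $t$, so $D$ is a polynomial, the same in both readings. Likewise, $c_0=P\widehat w+Q_0$ with the polynomial
\[
Q_0(z):=\int_\Delta\frac{P(t)-P(z)}{t-z}\,w(t)\,dt.
\]
Substituting the formula for $c_k$ into \eqref{rec} gives the formula for $c_{k+1}$, with
\[
Q_{k+1}:=AQ_k'-(kA'+B)Q_k+A^kP^{(k)}D.
\]
Finally, \eqref{quasi} says that $\deg c_0\le-n-1$, and each step of \eqref{rec} raises the degree by at most $\sigma+1$.
\end{proof}

\subsection{The partner}
Let $W[y_1,\dots,y_r]$ denote the Wronskian, so that $W[y_1,y_2]=y_1y_2'-y_1'y_2$. Following \cite{MOS}, we call $S:=v\,W[P,q]$ the \emph{electrostatic partner} of $P$.

\begin{prop}\label{prop:S}
If $\deg P\le N$ and \eqref{quasi} holds, then $S$ is a polynomial of degree at most $N-n+\sigma$, and
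\begin{equation}\label{first}
\frac{S}{vP^2}=\frac Dv+\Big(\frac{AQ_0}{vP}\Big)'.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{key},
\[
S=Pc_1-AP'c_0=PQ_1-AP'Q_0.
\]
The last expression is a polynomial. The last equality also holds formally, so \eqref{deg} bounds its degree. To get \eqref{first}, differentiate $q/P=\widehat w/w+AQ_0/(vP)$ and use $(q/P)'=S/(vP^2)$ and $(\widehat w/w)'=D/v$.
\end{proof}

\section{Two weights and the vector equilibrium}\label{sec:two}

Consider two semiclassical weights $w_1,w_2$. The objects of Section~\ref{sec:one} that correspond to $w_i$ are denoted by $A_i$, $v_i$, $\sigma_i$, $q_i$, $S_i$, $c_{i,k}$, $Q_{i,k}$, and so on. As in \cite{MOS}, let
\[
R:=A_1A_2v_1v_2\,W[P,q_1,q_2].
\]

\begin{thm}[{\cite[Theorem 5.10]{MOS}}]\label{thm:main}
Let $P$ be a polynomial of degree at most $N=n_1+n_2$ that satisfies \eqref{MOP}, and let $W[P,q_1,q_2]\not\equiv0$. Then $S_1$, $S_2$ and $R$ are non-zero polynomials, and
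\[
\deg S_i\le N-n_i+\sigma_i,\qquad \deg R\le2\sigma_1+2\sigma_2+3.
\]
Put
\[
\varphi_1:=\frac12\log\Big|\frac1{v_1}\Big|,\qquad
\varphi_2:=\frac12\log\Big|\frac{R}{A_1A_2}\Big|+\frac12\log\Big|\frac{v_1}{v_2}\Big|.
\]
Suppose that the zeros of $P$ and of $S_1$ are simple, and that they are regular points of $\varphi_1$ and of $\varphi_2$, respectively. Then $P$ and $S_1$ have no common zeros, and $(\nu(P),\nu(S_1))$ is a critical vector measure for $\EE_{\vec\varphi,-1/2}$.

The same holds for $(\nu(P),\nu(S_2))$, with $v_1$ and $v_2$ interchanged in the fields.
\end{thm}

\begin{proof}
\emph{The polynomials.} Proposition~\ref{prop:S} shows that $S_i$ is a polynomial and bounds its degree. Since $A_iv_i=A_i^2w_i$,
\[
R=\det\begin{pmatrix}
P&A_1^2c_{1,0}&A_2^2c_{2,0}\\
P'&A_1c_{1,1}&A_2c_{2,1}\\
P''&c_{1,2}&c_{2,2}
\end{pmatrix}
=\det\begin{pmatrix}
P&A_1^2Q_{1,0}&A_2^2Q_{2,0}\\
P'&A_1Q_{1,1}&A_2Q_{2,1}\\
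P''&Q_{1,2}&Q_{2,2}
\end{pmatrix}.
\]
Here we used \eqref{key} and subtracted $A_i^2\widehat w_i$ times the first column from the column of $w_i$. Thus $R$ is a polynomial. The two determinants are also equal as formal series. By \eqref{deg}, the entries in row $k=0,1,2$ of the first matrix have degrees at most
\[
N-k,\qquad 2\sigma_1+3-n_1-k,\qquad 2\sigma_2+3-n_2-k.
\]
As $N=n_1+n_2$, each term of the determinant has degree at most $2\sigma_1+2\sigma_2+6-(0+1+2)$, which is the stated bound.

\emph{The equilibrium.} The functions $f_i:=W[P,q_i]=S_i/v_i$ satisfy Jacobi's identity
\begin{equation}\label{jacobi}
W[f_1,f_2]=P\,W[P,q_1,q_2].
\end{equation}
Indeed, $f_i=P^2(q_i/P)'$, and the rule $W[hy_1,\dots,hy_r]=h^rW[y_1,\dots,y_r]$ turns both sides into $P^4\,W[(q_1/P)',(q_2/P)']$. The right-hand side of \eqref{jacobi} does not vanish identically, so neither do $S_1$, $S_2$ and $R$.

We have $\varphi_i=\frac12\log|g_i|$ with $g_1=1/v_1$ and $g_2=Rv_1/(A_1A_2v_2)$. In this notation, identity \eqref{first} for $w_1$, and identity \eqref{jacobi} divided by $f_1^2$, read
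\begin{equation}\label{two}
\frac{g_1S_1}{P^2}=g_1D_1+\Big(g_1\,\frac{A_1Q_{1,0}}{P}\Big)',
\qquad\quad
\frac{g_2P}{S_1^2}=\Big(g_2\,\frac{A_1A_2S_2}{RS_1}\Big)'.
\end{equation}
After division by $g_1$ and $g_2$, respectively, these are identities between rational functions. They therefore hold for all branches and throughout the plane, the contours $\Delta_i$ included.

At a zero of $P$ the function $g_1$ is holomorphic, and at a zero of $S_1$ so is $g_2$. The derivative of a meromorphic function has no residues. Hence, by \eqref{two}, Lemma~\ref{lem:res} applies with $Y_1=P$ and $Y_2=S_1$.

Interchanging the weights only changes the sign of $R$, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:hyp}
Let us compare the hypotheses with those of \cite{MOS}. The condition $W[P,q_1,q_2]\not\equiv0$ is a standing assumption there. Regularity of the fields at the charges is not repeated in the statement of \cite[Theorem 5.10]{MOS}, but it is part of the definitions in \cite[\S 2]{MOS}: without it the energy has no gradient. We state it because it does not follow from the simplicity of the zeros, see Section~\ref{sec:ex}. We do not need the further assumptions of \cite[\S 5]{MOS} that $\Delta_i\subset\R$, that the weights are positive, and that the integrals in \eqref{MOP} are non-zero for $j=n_i$.
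\end{remark}

\section{Differential equations and more than two weights}\label{sec:ode}

Now let $w_1,\dots,w_m$ be semiclassical weights, and let $P\not\equiv0$, of degree at most $N$, satisfy \eqref{quasi} for each $w_i$ with $n=n_i\ge0$. For the moment $N$ is arbitrary. The column operation used for $R$ gives the following.

\begin{prop}\label{prop:minors}
For integers $0\le k_0<\dots<k_m\le K$, the function
\[
\Big(\prod_{i=1}^mA_i^Kw_i\Big)\det\big(P^{(k_j)},q_1^{(k_j)},\dots,q_m^{(k_j)}\big)_{j=0}^m
\]
is a polynomial of degree at most $N+\sum_{i=1}^m\big(K(\sigma_i+2)-n_i-1\big)-\sum_{j=0}^mk_j$.
\end{prop}

\begin{proof}
Multiply the column of $q_i$ by $A_i^Kw_i$. Its entry in the row of $k$-th derivatives becomes
\[
A_i^{K-k}c_{i,k}=A_i^K\widehat w_i\,P^{(k)}+A_i^{K-k}Q_{i,k}.
\]
The first terms on the right form a multiple of the first column and can be dropped, in both readings. By \eqref{deg}, the left-hand side has degree at most $K(\sigma_i+2)-n_i-1-k$, while $\deg P^{(k)}\le N-k$.
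\end{proof}

\subsection{The differential equations}
Expansion along the last column and Proposition~\ref{prop:minors} with $K=m+1$ show that
\begin{equation}\label{ode}
\Big(\prod_{i=1}^mA_i^{m+1}w_i\Big)\,W[P,q_1,\dots,q_m,y]=0
\end{equation}
is a linear differential equation with polynomial coefficients. It is solved by $P,q_1,\dots,q_m$, and it has order $m+1$ if these functions are linearly independent. For $m=1$ we have $W[P,q]=S/v$, and \eqref{ode} becomes
\[
ASy''+(A'S-AS'+BS)y'+Cy=0,\qquad \deg C\le N-n+2\sigma.
\]
This is the equation of \cite[Theorems 3.7 and 5.2]{MOS}. For $m=2$ we get the third order equation of \cite[Theorem 7.1]{MOS}, with leading coefficient $A_1A_2R$. For any $m$ and $N=\sum_i n_i$, the coefficient of $y^{(k)}$ has degree at most
\[
(m+1)\sum_{i}\sigma_i+\tfrac12(m-1)(3m+2)+k.
\]
This proves the extension proposed in \cite[Remark 7.2]{MOS}. For particular classes of weights, equations of order $m+1$ were found in \cite{ABV,AMR}.

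\subsection{Equilibrium for $m$ weights}
Assume that $N=\sum_in_i$ and that $P,q_1,\dots,q_m$ are linearly independent. Put $u_{-1}=Y_{-1}=1$ and
\[
u_k:=W[P,q_1,\dots,q_k],\qquad Y_k:=u_k\prod_{i=1}^kA_i^kw_i,\qquad 0\le k\le m.
\]
Thus $Y_0=P$, $Y_1=S_1$ and $Y_2=R$. By linear independence and Proposition~\ref{prop:minors}, the $Y_k$ are non-zero polynomials, and $\deg Y_m\le m\sum_i\sigma_i+\frac32m(m-1)$. Let
\[
h_0:=\frac1{v_1},\qquad h_k:=\frac{A_k^{k-1}w_k}{A_{k+1}^{k+1}w_{k+1}},\quad 1\le k<m.
\]

\begin{prop}\label{prop:m}
Let $0\le k<m$. At every simple zero of $Y_k$ which is not a zero of $A_1\cdots A_mY_{k-1}Y_{k+1}$,
\begin{equation}\label{bethe}
\frac{Y_k''}{Y_k'}=\frac{Y_{k-1}'}{Y_{k-1}}+\frac{Y_{k+1}'}{Y_{k+1}}+\frac{h_k'}{h_k}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{res}, it suffices to show that $h_kY_{k-1}Y_{k+1}/Y_k^2$ has no residue at such a point. For $k=0$ this follows from \eqref{first}. For $k\ge1$ we use the general Jacobi identity
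\[
W\big[u_k,\,W[P,q_1,\dots,q_{k-1},y]\big]=u_{k-1}\,W[P,q_1,\dots,q_k,y].
\]
It holds because both sides are differential operators in $y$ of order $k+1$, with leading coefficient $u_{k-1}u_k$, which annihilate $P,q_1,\dots,q_k$. Taking $y=q_{k+1}$ and $\widetilde u_k:=W[P,q_1,\dots,q_{k-1},q_{k+1}]$, we get
\[
\frac{h_kY_{k-1}Y_{k+1}}{Y_k^2}=\frac{u_{k-1}u_{k+1}}{u_k^2}=\Big(\frac{\widetilde u_k}{u_k}\Big)'.
\]
By Proposition~\ref{prop:minors}, $\widetilde u_k/u_k$ is a rational function times $w_k/w_{k+1}$, so it continues meromorphically to the point in question.
\end{proof}

As in Lemma~\ref{lem:res}, equations \eqref{bethe} are the equilibrium conditions for $m$ groups of charges, placed at the zeros of $Y_0,\dots,Y_{m-1}$. Two different groups interact only if they are consecutive, and then with parameter $-1/2$. The zeros of $Y_m$ contribute to the external field. The case $k=0$ uses no orthogonality, and it is the scalar model of \cite[Proposition 3.9]{MOS}.

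\section{An example: multiple Hermite polynomials}\label{sec:ex}

Take $w_1=\pi^{-1/2}e^{-(z-1)^2}$ and $w_2=\pi^{-1/2}e^{-(z+1)^2}$ on $\R$, with $A_1=A_2=1$ and $n_1=n_2=1$. Then $P=z^2-\frac32$, $D_1=D_2=-2$, $Q_{1,0}=z+1$ and $Q_{2,0}=z-1$. The formulas above give
\[
S_1=-2z-3,\qquad S_2=2z-3,\qquad R=-16,\qquad g_2=-16e^{4z}.
\]
The equilibrium conditions of Theorem~\ref{thm:main} are
\[
2\zeta-2+\frac1{\zeta+3/2}-\frac1\zeta=0\quad\text{for }\zeta^2=\tfrac32,\qquad\quad
4+\frac{P'}{P}\big(-\tfrac32\big)=0,
\]
and they are easily checked.

The pair $(A_i,B_i)$ is allowed to have common factors, here as in \cite{MOS}. So we may also describe $w_1$ by $A_1=z$ and $B_1=2z(1-z)$, with $\Delta_1=(-\infty,0]\cup[0,\infty)$. Then $P$ is unchanged, while $S_1=-z(2z+3)$ and $g_2=-16z^2e^{4z}$. The zeros of $P$ and $S_1$ are still simple, but $\varphi_2=-\infty$ at the zero $z=0$ of $S_1$, and the energy is not finite. Hence the regularity condition discussed in Remark~\ref{rem:hyp} cannot be omitted.

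\end{document}
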